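# A short proof of superpolynomial lower bounds for learning monotone classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bshouty proved three conditional lower bounds for PAC learning monotone juntas, decision trees and DNF with DNF hypotheses. We derive all three from one counting argument. On a simple distribution built from a set cover instance, every accurate DNF with $t$ terms has a term whose variables name a cover of size at most $\log(2t)$. We also prove the required hardness of set cover directly, so the proof uses no outside theorem. The bound under randomized ETH improves from $n^{\Omega(\log\log n/\log\log\log n)}$ to $n^{\Omega((\log n)^{1/7})}$.

## 1. The theorem

Logarithms are base 2.

**Learning.** An *$r$-junta* is a Boolean function that depends on at most $r$ of its $n$ variables. A *learner with error $\epsilon$* receives labelled examples from an arbitrary distribution. With probability at least $2/3$ it outputs a DNF, negations allowed, whose error under that distribution is at most $\epsilon$.

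An *informed* learner also receives a description of the distribution, a polynomial-size circuit that samples it, and a polynomial-size circuit that computes the target on its support.

**Set cover.** We use the hitting set notation. An instance is a set $V$ of *points* and a list $U$ of subsets of $V$, called *constraints*. Its size is $N=|V|+|U|$. A *cover* is a set of points that meets every constraint, and $\mathrm{opt}$ is the least size of a cover ($\infty$ if there is none). The problem $\mathrm{Gap}(k,h)$ is to distinguish $\mathrm{opt}\le k$ from $\mathrm{opt}>h$.

The two hypotheses are those of [B].

- **Randomized ETH.** For some $\delta>0$, no bounded-error randomized algorithm decides 3-SAT on $m$ variables in time $O(2^{\delta m})$.
- **Set cover conjecture** ([KST], as stated in [B]). There are $\alpha,\beta,\lambda\in(0,1)$ such that, for $k=k(N)<N^\alpha$, no randomized algorithm solves $\mathrm{Gap}(k,(1-\beta)k\ln N)$ in time $N^{\lambda k}$.

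Call an integer function $s=s(n)$ *regular* if it is computable in time $\mathrm{poly}(n)$, tends to infinity, and satisfies $\log s(2n)=O(\log s(n))$.

**Theorem.** *In each case below there is $c>0$ such that no learner, even an informed one, learns $n$-variable monotone $(\log s)$-juntas with error $1/n$ in the stated time.*

- **(a)** *Under randomized ETH, for $s=n$: time $n^{c(\log n)^{1/7}}$.*
- **(b)** *Under the set cover conjecture, for any regular $s$ with $\log s\le n^{\alpha/2}$, such as $s=n$: time $n^{c\log s}$.*
- **(c)** *Under randomized ETH, for any regular $s$ with $\log s\le(\log n)^{1/7}$, if the output must have at most $s$ terms: time $n^{c\log s}$.*

*The same bounds hold for learning size-$s$ monotone decision trees and size-$s$ monotone DNF.*

The last sentence follows from the rest. A monotone $(\log s)$-junta has a decision tree with at most $s$ leaves and a monotone DNF with at most $s$ terms.

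### Previous results

Koch, Strassle and Tan [KST] proved bounds of these three types without monotonicity, by composing a set cover reduction with parity.

Bshouty [B] proved them for monotone classes, with error $1/(16n)$. His version of (a) is $n^{c\log\log s/\log\log\log s}$, also proved at $s=n$. His proof of (c) takes $\log s=\Theta(\log\log n/\log\log\log n)$. The theorem above therefore implies his Theorems 1–3.

His proof, the only one I know in the literature, composes with majority on the two middle layers of a cube. It uses a resampling identity for those layers, binomial estimates, truncation of wide terms, and a random projection. Part (c) needs a second DNF lower bound, through average monotone width. Both papers import Lin's theorem [L] on the hardness of gap set cover.

One could also transfer the bounds of [KST] by the classical substitution of fresh variables for negated ones [KLPV]. That route keeps both the parity analysis and Lin's theorem.

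Two recent results are related but incomparable. Cavalar, de Rezende, Gray and Santhanam [CRGS] prove a quasipolynomial ETH bound for learning monotone formulas by *monotone* circuits. Vardi [V] proves hardness of learning juntas under subexponential LWE.

### What is new

The main contribution is Lemma 1, which replaces all of the DNF analysis above. Its gadget is an OR of two variables. The reduction reads a cover off the hypothesis and checks it, so it needs no error estimation and no analysis of the learner on no-instances.

Relating conjunctions to covers goes back to Haussler [H], and amplification by products appears in [ABFKP]. Our positive examples use the encoding of [KLPV].

Section 3 replaces Lin's theorem and accounts for the better exponent in (a), which we have not optimized. Its scheme, one constraint for each small unsatisfiable template, is due to Guruswami and Ren [GR] and Lin and Zheng [LZ]. They obtain small templates by hashing, whereas we simply discard variables. A reader who accepts Lin's theorem, as [B] does, needs only Sections 2 and 4.

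Lin and Zheng [LZ] mention a recently announced refutation of ETH. We neither assess nor use it. Our reductions are unconditional, and Section 5 shows that they also rule out polynomial-time learning under a different assumption.

## 2. A learner finds a small cover

Fix an instance with nonempty constraints $u_1,\dots,u_{M-1}\subseteq V$, and put $u_0=\emptyset$. Give each point $i\in V$ two variables $x_i,y_i$. For $z\in\{0,1\}^V$ and $0\le j<M$, define the example $e(z,j)$ by

$$
(x_i,y_i)=\begin{cases}(0,0)& \text{if } i\in u_j,\\ (z_i,\,1-z_i)&\text{if } i\notin u_j.\end{cases}
$$

Label it $1$ if $j=0$ and $0$ otherwise. Let $\mathcal D$ be the distribution of $e(z,j)$ for independent uniform $z$ and $j$.

For every cover $C$, the labels are computed by the monotone $2|C|$-junta

$$
f_C=\bigwedge_{i\in C}(x_i\vee y_i),
$$

because $f_C(e(z,j))=0$ exactly when $C$ meets $u_j$. In particular, the explicit function $f_V$ computes the labels.

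For a term $A$, let $S(A)$ be the set of points $i$ such that $A$ mentions $x_i$ or $y_i$, negated or not.

**Lemma 1.** *If a DNF $F$ with at most $t$ terms has error at most $1/(2M)$ under $\mathcal D$, then it has a term $A$ such that $S(A)$ is a cover of size at most $\log(2t)$.*

*Proof.* Call $z$ *good* if $F$ is correct on all $M$ examples $e(z,j)$. The error of $F$ is at least $\Pr[z\text{ is not good}]/M$, so at least half of all $z$ are good.

For each good $z$, some term accepts $e(z,0)$. Hence a single term $A$ accepts $e(z,0)$ for a set of good $z$ that has probability at least $1/(2t)$.

Take one such $z$. For each $j\ge1$, the term $A$ accepts $e(z,0)$ and rejects $e(z,j)$. These two examples differ only at points of $u_j$, so $S(A)$ meets $u_j$. Thus $S(A)$ is a cover.

Finally, on the examples $e(z,0)$, any literal of $x_i$ or $y_i$ is true for only one value of $z_i$. So $A$ accepts at most a $2^{-|S(A)|}$ fraction of them, and $2^{-|S(A)|}\ge 1/(2t)$. ∎

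**Proposition 2.** *Let $k,\ell$ be positive integers with $2k\ell\le\log s$ and $4\ell N\le n$. Suppose an informed learner for $n$-variable monotone $(\log s)$-juntas has error $1/n$, runs in time $T$, and outputs at most $t$ terms. (One may always take $t=T$.) Then for every*

$$h\ge \frac{\log(2t)}{\ell},$$

*$\mathrm{Gap}(k,h)$ on instances of size $N$ can be solved in randomized time $\mathrm{poly}(T,n)$.*

*Proof.* We may assume that there is at least one constraint and that none is empty. Take the disjoint union of $\ell$ copies of the instance. Repeat constraints until $M$ is a power of two, so that $\mathcal D$ can be sampled exactly with fair coins. Then $M\le2\ell N\le n/2$. The examples use at most $2\ell N\le n$ variables; set the remaining variables to $0$.

Run the learner for $T$ steps, giving it the constraint list, the sampler, and the explicit labelling function. Accept if, for some term $A$ of its output, the part of $S(A)$ in some copy is a cover of that copy of size at most $\log(2t)/\ell$.

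If $\mathrm{opt}>h$, we never accept.

If $\mathrm{opt}\le k$, the union has a cover $C$ of size at most $k\ell$, so $f_C$ is a legal target. With probability at least $2/3$ the output has error at most $1/n\le1/(2M)$. Lemma 1 then gives a term $A$ such that $S(A)$ covers all $\ell$ copies with at most $\log(2t)$ points. Some copy contains at most $\log(2t)/\ell$ of these points, so we accept. ∎

## 3. Hardness of gap set cover

A partial assignment *falsifies* a clause if it sets every literal of the clause to false.

**Lemma 3.** *Let $\varphi$ be a 3-CNF whose $m\ge2$ variables are split into $k\le m$ blocks, and let $V_i$ be a set of assignments to block $i$. A* solution *is a choice of one member of each $V_i$ such that together they satisfy $\varphi$.*

*For any integer $h\ge1$, one can construct $m^{O(h^3)}$ constraints on the points $V=V_1\sqcup\dots\sqcup V_k$, in time $\mathrm{poly}(|V|,m^{h^3})$, such that $\mathrm{opt}\le k$ if there is a solution and $\mathrm{opt}>h$ otherwise.*

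*Proof.* A *pattern* is a block together with an assignment to at most $3h^2$ of its variables. A point of that block *matches* the pattern if it extends this assignment.

Call a set $R$ of at most $h$ patterns *dead* if every choice of one pattern from $R$ for each block falsifies some clause of $\varphi$. This holds vacuously if some block has no pattern in $R$. For each dead $R$, include the constraint

$$u_R=\{\text{points that match no pattern in }R\}.$$

There are at most $k(2m+1)^{3h^2}$ patterns, hence $m^{O(h^3)}$ sets $R$. Each can be tested by trying at most $2^h$ choices.

The $k$ points of a solution meet every $u_R$. Otherwise each of them would match a pattern in $R$, and together they would falsify a clause.

Now suppose there is no solution, and let $C$ be any set of at most $h$ points. For each group of at most three points of $C$, from distinct blocks, that together falsify a clause, fix one such clause. Shrink each point of $C$ by keeping only those of its variables that occur in the clauses fixed for its groups. A point lies in at most $h^2$ groups, so the result is a pattern. Let $R$ be the set of these patterns.

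The set $R$ is dead. Indeed, any choice of one pattern per block comes from $k$ points of $C$. These points are not a solution, so they falsify a clause. That clause involves at most three blocks, so some of these points form one of our groups. Their patterns still falsify the clause fixed for that group.

Every point of $C$ matches its own pattern. So $C$ misses $u_R$ and is not a cover. ∎

**Corollary 4.** *Let the integer function $k=k(N)$ be computable in time $\mathrm{poly}(N)$, with $k\to\infty$, $k(2N)=O(k(N))$, and $k\le(\log N)^{1/7}$ for large $N$. Under randomized ETH there is $\lambda>0$ such that $\mathrm{Gap}(k,k^2)$ cannot be solved in randomized time $N^{\lambda k}$.*

*Proof.* Given a 3-CNF on $m$ variables, with $m$ large, let $N$ be the least power of two with $k(N)\log N\ge2m$. Then $m\le(\log N)^2$. By minimality $k\log N=O(m)$, and therefore $N=2^{o(m)}$.

Split the variables into $k$ nearly equal blocks, let $V_i$ contain all assignments to block $i$, and apply Lemma 3 with $h=k^2$. The number of points is at most $k2^{\lceil m/k\rceil}\le2k\sqrt N$. The number of constraints is at most

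$$m^{O(k^6)}\le 2^{O((\log N)^{6/7}\log\log N)}=N^{o(1)}.$$

Pad the instance to size $N$ with points that lie in no constraint.

The construction takes time $\mathrm{poly}(N)=2^{o(m)}$. An $N^{\lambda k}$-time algorithm would thus decide satisfiability in time $2^{O(\lambda m)+o(m)}$. For small $\lambda$ this contradicts randomized ETH. ∎

## 4. Proof of the theorem

Suppose the learner exists for a sufficiently small $c>0$. Given an instance of large size $N$, put $n=N^2$ and $s=s(n)$. Choose

- $k=\lfloor(\log N)^{1/7}\rfloor$ and $\ell=\lfloor(\log N)/k\rfloor$ in case (a);
- $k=\lfloor(\log s)/2\rfloor$ and $\ell=1$ in cases (b) and (c).

In every case $k\to\infty$, $2k\ell\le\log s$ and $4\ell N\le n$. The learner's running time is $T\le n^{3ck}=N^{6ck}$.

So Proposition 2 solves $\mathrm{Gap}(k,h)$, for any $h\ge\log(2t)/\ell$, in time $N^{O(ck)+O(1)}$. For small $c$ this is at most $N^{\lambda k}$, where $\lambda$ comes from Corollary 4 in cases (a) and (c), and from the conjecture in case (b). It remains to bound $\log(2t)/\ell$.

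**(a)** With $t=T$,
$$\frac{\log(2t)}{\ell}\le\frac{1+6ck\log N}{\ell}=(6c+o(1))k^2\le k^2 .$$
This contradicts Corollary 4.

**(b)** With $t=T$,
$$\log(2t)\le1+6ck\log N\le(1-\beta)k\ln N .$$
Since $k\le n^{\alpha/2}/2<N^\alpha$, this contradicts the conjecture.

**(c)** With $t=s$,
$$\log(2t)\le2k+3\le k^2 .$$
The function $k$ meets the conditions of Corollary 4, because $s$ is regular and $k\le\frac12(2\log N)^{1/7}$. This is again a contradiction. ∎

*Remark.* Lin's theorem, as quoted in [B, Lemma 1], gives the conclusion of Corollary 4 for $k=\lfloor\log\log N/(2\log\log\log N)\rfloor$. Using this $k$ above, with $s=4^k$ in case (c), yields Bshouty's original bounds without Section 3.

## 5. A consequence without ETH

This section is not needed for the theorem.

**Corollary 5.** *If monotone $(\log n)$-juntas can be learned by DNF with error $1/n$ in polynomial time, even by an informed learner, then $q$-Clique on $\nu$-vertex graphs has a randomized algorithm with running time $g(q)\,\mathrm{poly}(\nu)$, for a computable function $g$.*

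*Proof.* Let the learner run in time $n^a$, with $a\ge1$, and put $k=\binom q2$. We may assume $k\ge4a+2$, since smaller $q$ can be handled by brute force.

Use one block of $2\lceil\log\nu\rceil$ variables for each pair $i<j$ in $\{1,\dots,q\}$. Its allowed assignments spell the names of two adjacent vertices, one for $i$ and one for $j$. Let $\varphi$ say, with two-literal clauses, that all blocks involving an index give it the same name. A solution exists exactly when the graph has a $q$-clique.

Lemma 3 with $h=k^2$ produces $(k\log\nu)^{O(k^6)}$ constraints. Since $(\ln\nu)^d\le d!\,\nu$ for every integer $d\ge 0$, the instance size and construction time are both of the form $g(q)\,\mathrm{poly}(\nu)$. Pad the instance so that $N\ge2^k$.

Apply Proposition 2 with $n=s=N^2$, $t=T=N^{2a}$ and $\ell=\lfloor(\log N)/k\rfloor\ge(\log N)/(2k)$. Then $\log(2t)/\ell\le(4a+2)k\le k^2$, so the instance is decided in time $\mathrm{poly}(N)$. ∎
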